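\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{setting}{Setting}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\var}{\varphi}
\newcommand{\step}[1]{\medskip\noindent{\em (Step #1)}}

\begin{document}

\title[Exact closures for Hamilton-Jacobi equations]{Exact Closures and Isotropic Random Solutions of Hamilton-Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shocks of a random solution of $u_t=H(u_x)$ form a tessellation of $\bR^d$, and the densities of its faces obey a hierarchy of BBGKY type. For $d\ge2$ we classify the exact closures of this hierarchy that express the density of triple junctions as a symmetric analytic function of the lower order densities. Up to a change of variable there are three types. One is linear. The other two lead to a single quadratic kinetic equation, a continuum Darboux system, which is a gauge transform of the kinetic equation of Ouaki and Rezakhanlou without its ordering of slopes.

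We realize both nonlinear closures in every dimension, globally in space and time. The random solutions can be chosen convex and piecewise linear, or else stationary, mixing and (for radial $H$) isotropic. The densities of faces of all dimensions are explicit in terms of the solution of the kinetic equation, and this solution is obtained from a linear integral equation. For bounded slopes or bounded heights it determines the entire law of $u(\cdot,t)$. One example is an isotropic, non-Poissonian solution of Burgers turbulence in closed form, in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

A basic model for a moving interface with height $u:\bR^d\times[0,\infty)\to\bR$ is the Hamilton-Jacobi equation
\begin{equation}\label{HJ}
u_t=H(u_x),
\end{equation}
with $H$ convex. The choice $H(\rho)=|\rho|^2/2$ with random data is Burgers turbulence. A statistical description of the solution meets the usual closure problem. The law of the slope at a point evolves through the statistics of shocks, these evolve through the statistics of shock junctions, and so on. In dimension one the Markov property closes the hierarchy and yields a kinetic equation \cite{MS,KR}.

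Ouaki and Rezakhanlou \cite{OR} proposed to find the counterpart of this theory for $d\ge2$. They asked for a class of laws, indexed by a kernel, on which the flow of \eqref{HJ} acts through a kinetic equation. They built candidate measures in planar boxes and conjectured an invariance property. Their construction needs a preferred direction, along which the slopes are ordered, and their kernels exist only locally.

Here we ask which closures are exact when no ordering is available, as is the case for isotropic data. We answer this question, and then use the answer to construct invariant classes in all dimensions.

\subsection{Solutions generated by point processes}

For convex $H$, a supremum of solutions of \eqref{HJ} is a solution. We use two families of elementary solutions $S(x,t,\theta)$, indexed by a {\em label} $\theta\in\Theta$.

\begin{setting}[Convex data]\label{set1}
The set $\Theta\subset\bR^d$ is compact and convex with nonempty interior, $H:\bR^d\to\bR$ is convex, and $S(x,t,\theta)=x\cdot\theta+tH(\theta)$ for $t\ge0$.
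\end{setting}

\begin{setting}[Point sources]\label{set2}
We have $\Theta=\bR^d$, the Hamiltonian is $C^2$ with $C^{-1}\le D^2H\le C$, and $S(x,t,\theta)=-tL((\theta-x)/t)$ for $t>0$, where $L=H^*$.
\end{setting}

Put $E=\Theta\times\bR$. A point of $E$ is written $z=(\theta,c)$, and $c$ is its {\em height}. A point process $Z$ on $E$ generates the solution
\begin{equation}\label{sol}
u(x,t)=\sup_{(\theta,c)\in Z}\big(c+S(x,t,\theta)\big),\qquad \sup\emptyset=-\infty .
\end{equation}
Setting \ref{set1} gives the piecewise linear convex solutions studied in \cite{OR}. Setting \ref{set2} allows solutions that are stationary in $x$. Given $(x,t)$ and a level $v\in\bR$, put
\[
\psi(\theta)=v-S(x,t,\theta),\qquad D(\psi)=\{(\theta,c)\in E:\ c>\psi(\theta)\}.
\]
Then $u(x,t)\le v$ if and only if $Z\cap D(\psi)=\emptyset$. In both settings $D(\psi)$ has finite mass for the measure $\lambda(dz)=e^{-c}\,d\theta\,dc$.

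\begin{definition}\label{def:reg}
We call $Z$ {\em regular} if the following holds for Borel sets $D$ with $\lambda(D)<\infty$. The set $Z\cap D$ is almost surely finite. For each $n\ge0$ there is a function $m(D;z_1,\dots,z_n)$ such that, for measurable $F\ge0$,
\[
\bE\sum^{\ne}_{z_1,\dots,z_n\in Z}F(z_1,\dots,z_n)\,\1\big((Z\setminus\{z_1,\dots,z_n\})\cap D=\emptyset\big)=\int_{E^n}F\,m(D;\cdot)\,dz .
\]
The sum is over distinct points. Finally, $m$ is jointly continuous in $D$ and the $z_i$, the distance between sets being $\lambda(D\triangle D')$.
\end{definition}

\subsection{Tessellations and their hierarchy}

If $Z$ is regular and nonempty, then \eqref{sol} is locally a finite maximum. The {\em cell} of $z=(\theta,c)\in Z$ is
\[
X(z)=\{x:\ u(x,t)=c+S(x,t,\theta)\}.
\]
Given $(x,t,v)$ and labels $\theta_i$, we write $z_i=(\theta_i,\psi(\theta_i))$ and $\rho_i=S_x(x,t,\theta_i)$. For a finite set $A$ of indices, put
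\[
m_A=m\big(D(\psi);(z_i)_{i\in A}\big),\qquad \tau=m_\emptyset=\bP\big(u(x,t)\le v\big).
\]
A $C^1$ curve $s\mapsto(x,t,v)$ {\em fixes} $A$ if $\psi(\theta_i)$ is constant along it for each $i\in A$. The index $*$ denotes a label of integration, and $\dot\psi_*=\frac d{ds}\psi(\theta_*)$.

\begin{proposition}\label{pro1}
Let $Z$ be regular.

{\bf(i)} For fixed $t$, $1\le n\le d+1$ and measurable $F\ge0$,
\begin{multline*}
\bE\sum^{\ne}_{z_1,\dots,z_n\in Z}\int_{X(z_1)\cap\dots\cap X(z_n)}F(x,u(x,t),\theta_1,\dots,\theta_n)\,\mathcal H^{d+1-n}(dx)\\
=\int F(x,v,\theta_1,\dots,\theta_n)\,\big|(\rho_2-\rho_1)\wedge\dots\wedge(\rho_n-\rho_1)\big|\,m_{1\cdots n}\,dx\,dv\,d\theta .
\end{multline*}

{\bf(ii)} In Setting \ref{set1}, along every curve that fixes $A$,
\begin{equation}\label{hier}
\frac d{ds}m_A=\int\dot\psi_*\,m_{A*}\,d\theta_* .
\end{equation}
\end{proposition}

Thus $m_1$ is the joint density of the height and the label at $(x,t)$. Up to the geometric factor, $m_{12}$ is the density of shock walls, and $m_{123}$ is the density of triple junctions, which are vertices when $d=2$. The system \eqref{hier} is the hierarchy that we wish to close.

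For $i\notin A$ put $\partial_im_A=m_{A\cup\{i\}}$, and extend $\partial_i$ by the chain rule. By \eqref{hier}, any smooth function $F$ of $(m_{A'}:A'\subset A)$ satisfies
\begin{equation}\label{chain}
\frac{dF}{ds}=\int\dot\psi_*\,\partial_*F\,d\theta_*
\end{equation}
along curves that fix $A$. If $W$ is a function of $\tau$, we write $W_A=\big(\prod_{i\in A}\partial_i\big)W$. For $W=\omega:=\log\tau$ these are the {\em cumulants} $\kappa_A$:
\begin{equation}\label{cum}
m_A=\tau\sum_{\text{partitions }\pi\text{ of }A}\ \prod_{A'\in\pi}\kappa_{A'} .
\end{equation}
We also put $r_{ij}=\kappa_{ij}/(\kappa_i\kappa_j)$.

\subsection{Exact closures}

Consider a formula for $m_{123}$ in terms of $\tau$, the $m_i$ and the $m_{ij}$. It should not depend on the reference measure used to define densities, so it must be homogeneous of degree one in each index. It can therefore be written as
\begin{equation}\label{closure}
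\kappa_{123}=\kappa_1\kappa_2\kappa_3\ \Phi(\omega;r_{12},r_{13},r_{23}).
\end{equation}
Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of $r_{12},r_{13},r_{23}$. Kirkwood's superposition approximation is $\Phi=e_2+e_3$, and the hierarchical ansatz of cosmology is $\Phi=Qe_2$.

\begin{definition}\label{def:exact}
We work in Setting \ref{set1}, with $H$ fixed.

{\bf(i)} A {\em closure} is a real analytic function $\Phi:J\times I^3\to\bR$, symmetric in its last three variables, where $I$ and $J$ are open intervals. A regular process {\em obeys} $\Phi$ if \eqref{closure} holds for all $(x,t,v)$ and all labels such that $\omega\in J$, $\kappa_i>0$ and $r_{ij}\in I$.

{\bf(ii)} The {\em profile} of $Z$ at $(x,t,v)$ is the triple $(\omega,k,r)$, where $k(\theta_1)=\kappa_1$ and $r(\theta_1,\theta_2)=r_{12}$.

{\bf(iii)} A closure is {\em exact} if the profiles at positive times of the processes that obey it are dense in some nonempty open subset of
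\[
J\times C\big(\Theta;(0,\infty)\big)\times C_{\rm sym}(\Theta^2;I).
\]
\end{definition}

The density condition says that $\Phi$ prescribes the junctions but leaves the cells and walls free. Without it, any $\Phi$ that vanishes at $r=0$ would qualify, because it is obeyed by Poisson processes. Our first main result is the following classification. It applies in particular to Burgers equation.

\begin{theorem}\label{th1}
Let $d\ge2$, and assume that $H$ is not affine on $\Theta$.

{\bf(i)} Let $\Phi$ be an exact closure. Near each point of $J$ outside a discrete set, there is an analytic function $h$ with $h'>0$ such that, for $W=h(\omega)$, the relation \eqref{closure} is equivalent to one of
\begin{align}
W_{123}&=0,\label{pair}\\
W_{123}&=\frac{W_{12}W_{13}}{2W_1}+\frac{W_{12}W_{23}}{2W_2}+\frac{W_{13}W_{23}}{2W_3},\label{path}\\
W_{123}&=C\sqrt{|W_{12}W_{13}W_{23}|},\qquad C\ne0\ \text{constant}.\label{loop}
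\end{align}
In the last case the $W_{ij}$ are nonzero and have a common sign.

{\bf(ii)} All three types occur. The closures $\Phi=0$, $\Phi=\frac12e_2$ and $\Phi=C\sqrt{e_3}$ with $C>0$ are exact on $(-\infty,0)\times(0,\infty)^3$.
\end{theorem}

We call \eqref{pair}, \eqref{path} and \eqref{loop} the {\em pair}, {\em path} and {\em loop} closures, after the clusters that realize them. The proof lists the possible $\Phi$ explicitly. It shows that Kirkwood's closure is never exact, and that $Qe_2$ can be exact only for $Q=0$ or $Q=\frac12$.

\subsection{The kinetic equation}

Under \eqref{pair} the quantity $W_{12}$ is simply transported with the wall. The other two closures lead to one and the same equation:
\begin{equation}\label{kin}
\frac d{ds}f_{12}=\int\dot\psi_*\,f_{1*}f_{*2}\,d\theta_*\qquad\text{along curves that fix }\{1,2\}.
\end{equation}
Here $f_{12}=f(x,t,v;\theta_1,\theta_2)$. For \eqref{loop}, take $f_{12}=\frac12C\,{\rm sign}(W_{12})\sqrt{|W_{12}|}$ and apply \eqref{chain}. For \eqref{path}, take $b_1=\sqrt{2W_1}$ and $f_{12}=W_{12}/(b_1b_2)$. Then $\partial_*b_1=f_{1*}b_*$, so that
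\begin{equation}\label{lin}
\frac d{ds}b_1=\int\dot\psi_*\,f_{1*}b_*\,d\theta_*\qquad\text{along curves that fix }\{1\},
\end{equation}
and \eqref{path} becomes $\partial_3f_{12}=f_{13}f_{32}$, which gives \eqref{kin}.

For curves parametrized by time, \eqref{kin} reads
\[
(\partial_t+\xi\cdot\partial_x+\eta\,\partial_v)f_{12}=\int\big(\eta-\xi\cdot\rho_*-H(\rho_*)\big)f_{1*}f_{*2}\,d\theta_*,
\]
where $(\xi,\eta)$ satisfies the Rankine-Hugoniot conditions $\eta=H(\rho_i)+\xi\cdot\rho_i$, $i=1,2$. Curves with $t$ constant give the spatial consistency equations.

\begin{remark}
The kernel $\hat f_{12}=f_{12}b_2/b_1$ satisfies
\[
\frac d{ds}\hat f_{12}=\int\dot\psi_*\big[\hat f_{1*}\hat f_{*2}+\hat f_{12}(\hat f_{2*}-\hat f_{1*})\big]\,d\theta_* .
\]
Consider this equation in Setting \ref{set1} with $d=2$, for $t$ fixed and for kernels independent of $v$. It is equation (1.12) of \cite{OR}, the pair $(f^1,f^2)$ of that paper being the vector $(\rho_2-\rho_1)\hat f_{12}$.

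The kernels of \cite{OR} live on ordered pairs of slopes. Their closure is the Markov rule $m_{123}=m_{12}m_{23}/m_2$, where $\rho_2$ is the middle slope in the preferred direction. Since this rule is not symmetric, it lies outside Theorem \ref{th1}. For positive densities, imposing it in all directions would force $r_{12}=r_{13}=r_{23}$. With $W=\tau$, the closure \eqref{path} replaces it by half the sum over the three choices of the middle slope.
\end{remark}

\subsection{The invariant classes}

Call a function on $E^n$ {\em tame} if it is continuous and bounded in absolute value by a multiple of $e^{-(c_1+\dots+c_n)/2}$. Kernels act with respect to Lebesgue measure, and functions $\var$ act by multiplication. For $\var\in L^1(\lambda)$ with $0\le\var\le1$, put
\[
\Lambda(\var)=\log\bE\prod_{z\in Z}(1-\var(z)).
\]

\begin{definition}\label{def:fred}
Let $\gamma\in\bR$, let $G$ be a real symmetric tame kernel, and let $B$ be a real tame function. We call $Z$ a {\em Fredholm process} with data $(\gamma,G,B)$ if, for all $\var$ as above, $\det(1+G\var)>0$ and
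\begin{equation}\label{gen}
\Lambda(\var)=-\gamma\log\det(1+G\var)-\frac12\int B\,\var\,B_\var\,dz .
\end{equation}
Here $B_\var$ and the kernel $R_\var$ are the solutions of the linear integral equations
\begin{equation}\label{march}
B_\var+G\var B_\var=B,\qquad R_\var+G\var R_\var=G .
\end{equation}
For $\var=\1_{D(\psi)}$ we put $f_{12}=R_\var(z_1,z_2)$ and $b_1=B_\var(z_1)$.
\end{definition}

\begin{theorem}\label{th2}
Let $d\ge1$, and let $Z$ be a Fredholm process in either setting.

{\bf(i)} The process $Z$ is regular, and for every $n\ge1$,
\begin{equation}\label{kappa}
\kappa_{1\cdots n}=\sum_{\pi\in\mathfrak S_n}\Big(\frac\gamma n\,f_{\pi(n)\pi(1)}+\frac12\,b_{\pi(n)}b_{\pi(1)}\Big)\prod_{j=1}^{n-1}f_{\pi(j)\pi(j+1)} .
\end{equation}
If $\gamma=0$, the path closure holds with $W=\omega$ wherever the $\kappa_i$ are positive. If $B=0$, then $\gamma\kappa_{123}^2=4\kappa_{12}\kappa_{13}\kappa_{23}$.

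{\bf(ii)} The pair $(f,b)$ is continuous and solves \eqref{kin}--\eqref{lin} for all $(x,t,v)$.
\end{theorem}

Together with \eqref{cum} and Proposition \ref{pro1}, formula \eqref{kappa} gives the densities of the faces of every dimension at every time. The next result provides a large supply of Fredholm processes.

\begin{proposition}\label{pro2}
Let $\gamma\ge0$, let $a\ge0$ be tame, and let $P\ge0$ be a symmetric tame kernel. Assume that $P(z,z')=0$ for large $|z-z'|$, and that for some $\varepsilon>0$,
\[
\int P(z,z')e^{-c'/2}\,dz'\le(1-\varepsilon)e^{-c/2}.
\]
Take a Poisson process on $\bigsqcup_{n\ge1}E^n$ with intensity
\begin{equation}\label{soup}
\Big(\frac\gamma nP(z_n,z_1)+\frac12a(z_n)a(z_1)\Big)\prod_{j=1}^{n-1}P(z_j,z_{j+1})\ dz ,
\end{equation}
and let $Z$ consist of all points of all its sequences. Then $Z$ is a Fredholm process with data $\big(\gamma,\sum_{n\ge1}P^n,\sum_{n\ge0}P^na\big)$, and $f,b\ge0$.

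In Setting \ref{set2}, assume also that \eqref{soup} is not zero, that $a$ depends only on $c$, and that $P$ depends only on $(|\theta-\theta'|,c,c')$. Then $u(\cdot,t)$ is finite, stationary and mixing. It is isotropic if $H$ is radial.
\end{proposition}

We call this process a {\em soup}. A soup with $\gamma=0$ satisfies \eqref{path}. A soup with $a=0$ and $\gamma>0$ satisfies \eqref{loop} with $C=2/\sqrt\gamma$. In both cases $W=\omega$.

\begin{example}
{\bf(i)} Let $K$ be a real, symmetric, tame, positive semidefinite kernel with norm less than $1$ on $L^2(E)$. The determinantal process with kernel $K$ exists, and $\Lambda(\var)=\log\det(1-K\var)$ \cite{So,ST}. It is a Fredholm process with data $(-1,-K,0)$, so that $m_{1\cdots n}=\tau\det[-f_{ij}]_{i,j\le n}$.

{\bf(ii)} Take Setting \ref{set2} with $H(\rho)=|\rho|^2/2$. Let $Y$ be a centered Gaussian field with covariance $e^{-|\theta-\theta'|^2/2}$. Given $Y$, let $Z$ be Poisson with intensity $\frac12Y(\theta)^2\lambda(dz)$. The solution $u$ is stationary and isotropic. By the formula for the Laplace transform of a Gaussian quadratic form, $Z$ is a Fredholm process with
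\[
\gamma=\tfrac12,\qquad G(z,z')=e^{-(c+c')/2}e^{-|\theta-\theta'|^2/2},\qquad B=0 .
\]
Since $\int_\psi^\infty e^{-c}dc=e^{-\psi}$, we have $\tau=\det(1+T)^{-1/2}$ and $f=T(1+T)^{-1}$, where, with $y=\theta-x$,
\[
T(y,y')=\exp\Big(-v-\frac{|y|^2+|y'|^2}{4t}-\frac{|y-y'|^2}2\Big).
\]
Define $q\in(0,1)$ by $q+q^{-1}=2+t^{-1}$. Let $\phi_n$, $n\in\mathbb N_0^d$, be the orthonormal Hermite eigenfunctions of $-\Delta+\frac14(q^{-1}-q)^2|y|^2$. Mehler's formula says that $T\phi_n=e^{-v}(2\pi q)^{d/2}q^{|n|}\phi_n$. Hence
\begin{align*}
\bP\big(u(x,t)\le v\big)&=\prod_{n\in\mathbb N_0^d}\big(1+e^{-v}(2\pi q)^{d/2}q^{|n|}\big)^{-1/2},\\
f(x,t,v;\theta,\theta')&=\sum_{n\in\mathbb N_0^d}\frac{\phi_n(\theta-x)\,\phi_n(\theta'-x)}{1+e^{v}(2\pi q)^{-d/2}q^{-|n|}} .
\end{align*}
\end{example}

It remains to see that the kinetic equation describes the whole law. We call a pair $(f,b)$ {\em admissible} if it is continuous and, in Setting \ref{set2}, each function vanishes as soon as one of its labels has $\psi(\theta)>0$.

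\begin{theorem}\label{th3}
Consider Fredholm processes. In Setting \ref{set2} assume that $G$ and $B$ vanish when a height is positive. Fix a time $t_0$, positive in Setting \ref{set2}.

{\bf(i)} The pair $(f,b)$ is the unique admissible solution of \eqref{kin}--\eqref{lin} for $t\ge t_0$ with its given values at $t=t_0$.

{\bf(ii)} If two such processes have the same $\gamma$, and the same $(f,b)$ at time $t_0$, then the two functions $u(\cdot,t_0)$ have the same law.
\end{theorem}

By (ii), the law of $u(\cdot,t)$ may be denoted by $\nu^{\gamma,f(t),b(t)}$. By (i), the flow of \eqref{HJ} acts on these measures by solving the kinetic equation. This is the form of invariance sought in \cite{OR}. For a pure loop soup, $f_{12}=\sqrt{\kappa_{12}/\gamma}$, so the one-point statistics of cells and walls determine the whole field, as they do for a Markov process on the line.

\begin{remark}
Our measures are different from the Gibbsian measures of \cite{OR}, and we make no claim about Conjecture 1.1 of that paper. Gaussian initial potentials are not covered either. On the other hand, \eqref{kappa} is proved below for every set $D$ with $\lambda(D)<\infty$. The closure identities therefore do not depend on the form of $S$, and they persist for Hamiltonians $H(x,t,\rho)$ that are convex in $\rho$, as long as $\lambda(D(\psi))<\infty$.
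\end{remark}

\subsection{Earlier work and the plan of the paper}

In dimension one, exact solutions were found by Groeneboom \cite{Gr} for white noise, and by Carraro and Duchon \cite{CD} and Bertoin \cite{Be} for L\'evy data. The kinetic equation for Markov data was derived by Menon and Srinivasan \cite{MS}, and established for jump and piecewise deterministic data in \cite{KR,R}. Menon \cite{M} recognized it as a variant of the $N$-wave system. Gauge transformations like the one in Remark 1.1 appear in \cite{R}.

In higher dimensions the standard solvable case is a Poisson process $Z$, for which $\kappa_{12}=0$; see \cite{MSW} for Burgers turbulence and \cite{LZ} for the face densities. Goldman \cite{Go} studied the Voronoi tessellation of the Ginibre process through its determinantal structure. Mixing of general Laguerre tessellations is treated in \cite{PS}. For isotropic Brownian velocities there is a conjectural solution \cite{LRW}. We know of no earlier classification of closures for \eqref{hier}, and of no earlier isotropic non-Poissonian class for $d\ge2$ with a proved closed kinetic equation.

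Several of our tools are classical. The equations $\partial_3f_{12}=f_{13}f_{32}$ are the Darboux system \cite{D}. Regarded as PDEs, \eqref{path} and \eqref{loop} are potential forms of its symmetric reduction, the first being the equation for the potential of an Egorov metric. Solving this system by \eqref{march} is the dressing method \cite{ZM}, and the same resolvent identities are used for gap probabilities in \cite{TW}. Processes of the form \eqref{gen} with $B=0$ are studied in \cite{ST}, and loop soups in \cite{LJ}. The value $Q=\frac12$ is known for the correlation functions of Rayleigh-L\'evy flights \cite{Pe,BP}. Classifying equations by their consistency in one more dimension is an idea from discrete integrable systems \cite{ABS,TsW}.

Section 2 proves Theorem \ref{th2} and Proposition \ref{pro2}. Section 3 proves Proposition \ref{pro1}, and Section 4 proves Theorem \ref{th1}. The Appendix contains the proof of Theorem \ref{th3}.

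\section{Construction of the Random Solutions}

We first show how to read the densities off the generating functional.

\begin{lemma}\label{lem:reg}
Assume that $\Lambda$ is the restriction to $\{0\le\var\le1\}$ of a smooth function on an open subset of $L^1(\lambda)$. Assume that for $n\ge1$ its derivatives in directions $\chi_1,\dots,\chi_n$ are
\[
(-1)^n\int\kappa(\var;z_1,\dots,z_n)\prod_i\chi_i(z_i)\,dz,
\]
with $\kappa$ jointly continuous. Then $Z$ is regular, and its cumulants are $\kappa(\1_D;\cdot)$.
\end{lemma}

\begin{proof}
If $\lambda(D)<\infty$, then $s\mapsto\bE(1-s)^{\#(Z\cap D)}$ is smooth up to $s=0$. So $\#(Z\cap D)$ is finite and has all moments.

Let $A_1,\dots,A_n$ be bounded Borel sets, each contained in $D$ or in its complement. Put $\chi_i=-\1_{A_i}$ in the first case and $\chi_i=\1_{A_i}$ in the second. For $s_i\in[0,1/n]$, the function $\var=\1_D+\sum s_i\chi_i$ has values in $[0,1]$. The moment bounds allow us to apply $(-1)^n\partial_{s_1}\cdots\partial_{s_n}$ to $e^{\Lambda(\var)}$ under the expectation. At $s=0$ this gives the expectation in Definition \ref{def:reg} with $F=\prod\chi_i(z_i)$. By the chain rule it also equals $\int Fm\,dz$, where $m$ is defined by \eqref{cum} from $\tau=e^{\Lambda(\1_D)}$ and $\kappa(\1_D;\cdot)$. Such functions $F$ determine a locally finite measure on $E^n$, and $m$ is jointly continuous.
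\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\step1 After conjugation by $e^{c/2}$, the operator $G\var$ has a bounded continuous kernel with respect to the finite signed measure $\var\lambda$. Classical Fredholm theory therefore applies. The determinant is an entire function of $\var\in L^1(\lambda)$, and it is nonzero exactly when $1+G\var$ is invertible on tame functions. In that case $R_\var$ is symmetric, and $R_\var$ and $B_\var=B-R_\var\var B$ are tame and depend analytically on $\var$ in the weighted supremum norms. From \eqref{march},
\begin{equation}\label{res}
R_{\var'}-R_\var=-R_{\var'}(\var'-\var)R_\var,\qquad B_{\var'}-B_\var=-R_{\var'}(\var'-\var)B_\var .
\end{equation}

The derivative of $\log\det(1+G\var)$ in the direction $\chi$ is $\int R_\var(z,z)\chi(z)\,dz$. The derivative of $\int B\var B_\var$ is $\int(B-R_\var\var B)\chi B_\var=\int\chi B_\var^2$. Hence, in the notation of Lemma \ref{lem:reg},
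\begin{equation}\label{first}
\kappa(\var;z)=\gamma R_\var(z,z)+\tfrac12B_\var(z)^2 .
\end{equation}
By \eqref{res}, each further derivative, taken with a minus sign, inserts a new point $z''$. It replaces one factor $R_\var(z,z')$ by $R_\var(z,z'')R_\var(z'',z')$, or one factor $B_\var(z)$ by $R_\var(z,z'')B_\var(z'')$. Every cyclic or linear order of $n+1$ points arises exactly once by inserting the last point into a cyclic or linear order of the others. Induction and Lemma \ref{lem:reg} now give regularity and \eqref{kappa}.

In particular
\begin{gather*}
\kappa_1=\gamma f_{11}+\tfrac12b_1^2,\qquad\kappa_{12}=\gamma f_{12}^2+b_1f_{12}b_2,\\
\kappa_{123}=2\gamma f_{12}f_{23}f_{31}+b_2f_{21}f_{13}b_3+b_1f_{12}f_{23}b_3+b_1f_{13}f_{32}b_2,
\end{gather*}
which yields the two closure identities.

\step2 The map $(x,t,v)\mapsto\1_{D(\psi)}\in L^1(\lambda)$ is continuous, so $f$ and $b$ are continuous. Take a curve that fixes $\{1,2\}$. Write $\psi_s$ for $\psi$ along it and $R_s$ for the corresponding kernel. The points $z_1,z_2$ do not move, and \eqref{res} gives
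\[
(R_{s'}-R_s)(z_1,z_2)=\int_\Theta\int_{\psi_s(\theta)}^{\psi_{s'}(\theta)}R_{s'}\big(z_1,(\theta,c)\big)R_s\big((\theta,c),z_2\big)\,dc\,d\theta .
\]
Locally in $s$, the integrand is $O(e^{-c})$, while $|\dot\psi_s|\le C(1+|\theta|^2)$ and $\psi_s\ge|\theta|^2/C-C$. We divide by $s'-s$ and use dominated convergence to get \eqref{kin}. The second identity in \eqref{res} gives \eqref{lin} in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro2}]
For $0\le\var\le1$ the operator $P(1-\var)$ maps tame functions to tame functions, with norm at most $1-\varepsilon$. Thus $G=(1-P)^{-1}P$ and $B=(1-P)^{-1}a$ are tame, and
\[
1+G\var=(1-P)^{-1}\big(1-P(1-\var)\big)
\]
is invertible. Applying this to $s\var$, $s\in[0,1]$, shows that the determinant is positive. Moreover,
\begin{equation}\label{series}
R_\var=\sum_{j\ge0}\big(P(1-\var)\big)^jP\ge0,\qquad B_\var=\sum_{j\ge0}\big(P(1-\var)\big)^ja\ge0 .
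\end{equation}

Let $\Pi$ be the measure \eqref{soup}. The exponential formula for Poisson processes gives $\Lambda(s\var)=-\int\big(1-\prod_j(1-s\var(z_j))\big)d\Pi$. Hence
\begin{align*}
\Lambda(\var)&=-\int_0^1\!\!\int\sum_i\var(z_i)\prod_{j\ne i}(1-s\var(z_j))\,d\Pi\,ds\\
&=-\int_0^1\!\!\int\var(z)\Big(\gamma R_{s\var}(z,z)+\frac12B_{s\var}(z)^2\Big)dz\,ds .
\end{align*}
For the second equality we used \eqref{series}, after rotating each loop so that it starts at $z_i$ and cutting each path at $z_i$. By \eqref{first}, the last expression is the right-hand side of \eqref{gen}.

Under the additional assumptions, locate each sequence at its first label. The sequences then form a stationary marked Poisson process on $\bR^d$, which is mixing and almost surely nonempty. The function $u(\cdot,t)$ is a translation equivariant function of this process, so it is stationary and mixing. The measure $\Pi$ is invariant under orthogonal maps of the labels, and for radial $H$ the map $Z\mapsto u$ commutes with these.
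\end{proof}

\section{Face Densities and Forward Equations}

\begin{proof}[Proof of Proposition \ref{pro1}]
{\bf(i)} Write $\mathbf z=(z_1,\dots,z_n)$, and let $\bP^!_{\mathbf z}$ be the reduced Palm distributions of $Z$. The $n$-point correlation function is $m(\emptyset;\mathbf z)$. For each $D$,
\begin{equation}\label{palm}
m(\emptyset;\mathbf z)\,\bP^!_{\mathbf z}(Z\cap D=\emptyset)=m(D;\mathbf z)\qquad\text{for a.e. }\mathbf z .
\end{equation}
For a compact rational box $Q$ in the variables $(x,v)$, apply this to $D(\min_Q\psi)$ and $D(\max_Q\psi)$. As $Q$ shrinks to $(x,v)$, these sets enclose $D(\psi)$ from both sides and converge to it in $\lambda$-measure. By monotonicity and the continuity of $m$, for a.e. $\mathbf z$ the identity \eqref{palm} holds for all the sets $D(\psi)$ at once.

A point $x$ lies in $X(z_1)\cap\dots\cap X(z_n)$ exactly when the numbers $c_i+S(x,t,\theta_i)$ have a common value $v$, and no other point of $Z$ lies in $D(\psi)$. Let $M(\mathbf z)$ be the set of $x$ satisfying the first condition. By Campbell's formula, the expectation in (i) is
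\[
\int_{E^n}\int_{M(\mathbf z)}F\,m(D(\psi);\mathbf z)\,\mathcal H^{d+1-n}(dx)\,d\mathbf z,\qquad v=c_1+S(x,t,\theta_1).
\]
Fix the labels and $c_1$. The sets $M(\mathbf z)$ are the level sets of the map
\[
x\mapsto\big(c_1+S(x,t,\theta_1)-S(x,t,\theta_i)\big)_{i=2}^n,
\]
whose Jacobian is $|(\rho_2-\rho_1)\wedge\dots\wedge(\rho_n-\rho_1)|$. We apply the coarea formula in $(c_2,\dots,c_n)$, and then change variables from $c_1$ to $v$.

{\bf(ii)} Let $D\subset D'$, and let $Y$ be any configuration. The difference $\1(Y\cap D=\emptyset)-\1(Y\cap D'=\emptyset)$ lies between
\[
\sum_{z\in Y\cap(D'\setminus D)}\1\big((Y\setminus z)\cap D'=\emptyset\big)\quad\text{and}\quad\sum_{z\in Y\cap(D'\setminus D)}\1\big((Y\setminus z)\cap D=\emptyset\big).
\]
With $Y=Z\setminus\{z_1,\dots,z_n\}$ this gives
\[
\int_{D'\setminus D}m(D';\mathbf z,z)\,dz\le m(D;\mathbf z)-m(D';\mathbf z)\le\int_{D'\setminus D}m(D;\mathbf z,z)\,dz
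\]
for a.e. $\mathbf z$. When $D'\setminus D$ is bounded, it holds for all $\mathbf z$ by continuity.

Given $\psi,\tilde\psi\in C(\Theta)$, take $D'=D(\psi\wedge\tilde\psi)$, take in turn $D=D(\tilde\psi)$ and $D=D(\psi)$, and subtract. Since $m$ is jointly continuous and $\Theta$ is compact,
\[
m(D(\tilde\psi);\mathbf z)-m(D(\psi);\mathbf z)=\int(\tilde\psi-\psi)(\theta_*)\,m(D(\psi);\mathbf z,z_*)\,d\theta_*+o\big(\|\tilde\psi-\psi\|_\infty\big).
\]
This implies \eqref{hier}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

\subsection{A functional equation}

Given four labels, abbreviate
\[
w=r_{12},\quad p=r_{13},\quad q=r_{23},\quad\bar p=r_{14},\quad\bar q=r_{24},\quad y=r_{34}.
\]
Put $\Gamma(a;a',a'')=\Phi(\omega;a,a',a'')-a(a'+a'')$. If \eqref{closure} holds for all triples, then
\[
\partial_4\omega=\kappa_4,\qquad\partial_4\kappa_i=\kappa_i\kappa_4r_{i4},\qquad\partial_4r_{ij}=\kappa_4\,\Gamma(r_{ij};r_{i4},r_{j4}).
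\]
Therefore $\partial_4(\kappa_1\kappa_2\kappa_3\Phi)=\kappa_1\kappa_2\kappa_3\kappa_4\Psi$, where
\begin{equation}\label{Psi}
\Psi=\Phi_\omega+(\bar p+\bar q+y)\Phi+\Phi_w\,\Gamma(w;\bar p,\bar q)+\Phi_p\,\Gamma(p;\bar p,y)+\Phi_q\,\Gamma(q;\bar q,y).
\end{equation}
Here $\Phi$ and its derivatives are evaluated at $(\omega;w,p,q)$. Let $\bar\Psi$ be obtained from $\Psi$ by exchanging the indices $3$ and $4$, that is, by exchanging $(p,q)$ with $(\bar p,\bar q)$.

\begin{lemma}\label{lem:fe}
Under the assumptions of Theorem \ref{th1}, an exact closure satisfies $\Psi=\bar\Psi$ on $J\times I^6$.
\end{lemma}

\begin{proof}
Let $V\subset C(\Theta)$ be spanned by $H$ and the affine functions. Its dimension is $d+2\ge4$, so there are four labels $\theta_1,\theta_2,\theta_3^0,\theta_4^0$ whose evaluations on $V$ are linearly independent. Choose $\alpha,\alpha'\in V$ that take the values $(0,0,1,0)$ and $(0,0,0,1)$ at these labels, and put
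\[
\Delta(\theta_3,\theta_4)=\alpha(\theta_3)\alpha'(\theta_4)-\alpha'(\theta_3)\alpha(\theta_4).
\]

Let $\mathcal U$ be the open set of Definition \ref{def:exact}(iii). Take a process that obeys $\Phi$, and a point $(x,t,v)$ with $t>0$ at which its profile lies in $\mathcal U$. For any $\theta_3$, the function $\Delta(\theta_3,\cdot)$ belongs to $V$ and vanishes at $\theta_1,\theta_2,\theta_3$. Hence, for small $s$, the functions $\psi+s\Delta(\theta_3,\cdot)$ come from a curve in $(x,t,v)$ that fixes $\{1,2,3\}$. We differentiate \eqref{closure} along this curve. By \eqref{chain},
\[
\int\Delta(\theta_3,\theta_4)\big(\kappa_{1234}-\kappa_1\kappa_2\kappa_3\kappa_4\Psi\big)\,d\theta_4=0 .
\]
Now integrate over $\theta_3$. The unknown term $\kappa_{1234}$ drops out, because it is symmetric in $(\theta_3,\theta_4)$ and $\Delta$ is antisymmetric. After symmetrization,
\begin{equation}\label{quad}
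\iint\Delta(\theta_3,\theta_4)\,(\Psi-\bar\Psi)\,k(\theta_3)k(\theta_4)\,d\theta_3\,d\theta_4=0 .
\end{equation}

The left-hand side is a continuous function of the profile $(\omega,k,r)$ alone, so it vanishes on all of $\mathcal U$. For fixed $(\omega,r)$ it is a quadratic form in $k$ with a continuous symmetric kernel. A quadratic form that vanishes on an open set is zero, so the kernel is zero. At $(\theta_3^0,\theta_4^0)$, where $\Delta=1$, this gives $\Psi=\bar\Psi$. As the profile ranges over $\mathcal U$, the value $\omega$ and the six values of $r$ on pairs of our four labels fill an open subset of $J\times I^6$. Analyticity completes the proof.
\end{proof}

\subsection{Solution of the functional equation}

We use repeatedly that a product of analytic functions on a connected domain vanishes identically only if one of the factors does.

\begin{lemma}\label{lem:forms}
Assume that $\Psi=\bar\Psi$. For each $\omega$, the function $\Phi(\omega;w,p,q)$ has one of the following forms, with $A\ne0$ and $-\sigma\notin I$:
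\begin{align}
&A_0+A_1e_1+A_2e_2+A_3e_3,\label{F1}\\
&A_0+A_1e_1+A(e_1^2-4e_2),\label{F2}\\
&A_0+A_1e_1+A\,Y,\qquad Y=\sqrt{|(w+\sigma)(p+\sigma)(q+\sigma)|}.\label{F3}
\end{align}
\end{lemma}

\begin{proof}
\step1 Fix $\omega$ and put $N(p,\bar p,y)=\partial_y^2\Phi(p,\bar p,y)$. If $N\equiv0$, then $\Phi$ is symmetric and affine in each variable, which is \eqref{F1}. Assume that $N\not\equiv0$. Applying $\partial_y^2$ to $\Psi=\bar\Psi$ gives
\begin{equation}\label{E2}
U\,N(p,\bar p,y)+U'\,N(q,\bar q,y)=0,
\end{equation}
where
\[
U=\Phi_p(w,p,q)-\Phi_p(w,\bar p,\bar q),\qquad U'=\Phi_q(w,p,q)-\Phi_q(w,\bar p,\bar q).
\]
By symmetry $\Phi_{pp}\not\equiv0$, so $U\not\equiv0$. Writing \eqref{E2} for two values $y,y'$ and eliminating $U'$, we get
\[
N(p,\bar p,y)N(q,\bar q,y')=N(p,\bar p,y')N(q,\bar q,y).
\]
Hence $N(p,\bar p,y)=M(p,\bar p)\beta(y)$ for analytic $M,\beta\not\equiv0$, with $M$ symmetric. Thus
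\begin{equation}\label{E3}
U\,M(p,\bar p)+U'\,M(q,\bar q)=0 .
\end{equation}
Put $\mu(p)=M(p,p)$. If $\mu$ were identically zero, then \eqref{E3} with $\bar q=q$ would give $\Phi_{pp}\equiv0$. So $\mu\not\equiv0$.

\step2 Differentiate \eqref{E3} in $\bar p$, and in $\bar q$, at $(\bar p,\bar q)=(p,q)$:
\begin{equation}\label{E4}
\mu(p)\Phi_{pp}+\mu(q)\Phi_{pq}=0,\qquad\mu(p)\Phi_{pq}+\mu(q)\Phi_{qq}=0 .
\end{equation}
In particular $\Phi_{pq}\not\equiv0$. The $q$-derivative of the first equation minus the $p$-derivative of the second is $(\mu'(q)-\mu'(p))\Phi_{pq}=0$. So $\mu$ is affine.

By \eqref{E4} we also have $\mu(p)^2\Phi_{pp}=\mu(q)^2\Phi_{qq}$. With $n=\mu^2\beta$, this reads $M(w,q)n(p)=M(w,p)n(q)$. Since $M$ is symmetric, it follows that $M(w,q)=C_0\,n(w)n(q)$ with $C_0\ne0$. The affine function $\mu=C_0n^2$ does not change sign, so it has no zero in the open interval $I$. We obtain
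\[
\Phi_{pp}=C_0\frac{n(w)n(p)n(q)}{\mu(p)^2},\qquad\Phi_{pq}=-C_0\frac{n(w)n(p)n(q)}{\mu(p)\mu(q)} .
\]
By symmetry these formulas determine the Hessian of $\Phi$. If $\mu$ is constant, it is the Hessian of a multiple of $e_1^2-4e_2$. If $\mu$ is a multiple of $p+\sigma$, it is the Hessian of a multiple of $Y$. The remainder is affine and symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(i)]
Primes now denote derivatives in $\omega$. Let $W=h(\omega)$ with $h'>0$, and put $\sigma=h''/h'$. Any analytic function $\sigma$ arises locally in this way. By the chain rule,
\[
W_i=h'\kappa_i,\qquad W_{ij}=h'\kappa_i\kappa_j(r_{ij}+\sigma),
\]
and \eqref{closure} is equivalent to
\begin{equation}\label{W3}
W_{123}=h'\kappa_1\kappa_2\kappa_3\big(\Phi+\sigma e_1+\sigma'+\sigma^2\big).
\end{equation}
We distinguish three cases, according to the behavior of $\Phi$ on $J\times I^3$.

\medskip\noindent{\em Case 1: $\Phi_{pp}\equiv0$.} Then \eqref{F1} holds with coefficients analytic in $\omega$, and $\Psi$ is a polynomial in the $r_{ij}$. By Lemma \ref{lem:fe}, each monomial has the same coefficient in $\Psi$ as its image under $(p,q)\leftrightarrow(\bar p,\bar q)$. We read these coefficients from \eqref{Psi}.
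\begin{itemize}
\item The coefficient of $wpq\bar py$ is $A_3^2$, and that of $w\bar p\bar qpy$ is $0$. So $A_3=0$.
\item The coefficient of $pqy$ is then $A_2(2A_2-1)$, and that of $\bar p\bar qy$ is $0$. So $A_2\equiv0$ or $A_2\equiv\frac12$.
\item The coefficient of $pq$ is then $2A_1A_2$, and that of $\bar p\bar q$ is $A_1A_2$. So $A_1A_2=0$.
\item If $A_2\equiv0$, the coefficient of $p$ is $A_1'+A_1^2$, and that of $\bar p$ is $A_0+2A_1^2$.
\end{itemize}
If $A_2\equiv0$, take $\sigma=-A_1$. Then $\Phi=-\sigma e_1-\sigma'-\sigma^2$, and \eqref{W3} is \eqref{pair}.

If $A_2\equiv\frac12$, then $\Phi=\frac12e_2+A_0$. The right-hand side of \eqref{path} equals $\frac12h'\kappa_1\kappa_2\kappa_3(e_2+2\sigma e_1+3\sigma^2)$. So \eqref{W3} is \eqref{path} as soon as $\sigma'=\frac12\sigma^2-A_0$. This ODE has local analytic solutions.

\medskip\noindent{\em Case 2: $\Phi_{pp}\not\equiv0$ and $\Phi_{ppp}\equiv0$.} Then \eqref{F2} holds on an open interval of $\omega$. The coefficient of $p^3$ in $\Psi$ is $2A^2\ne0$, whereas $\Psi$ has degree at most two in $\bar p$. So this case does not occur.

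\medskip\noindent{\em Case 3: $\Phi_{ppp}\not\equiv0$.} The set of $\omega$ with $\Phi_{ppp}(\omega;\cdot)\equiv0$ is discrete, and \eqref{F3} holds off this set. There $\sigma$ is analytic, because $p+\sigma=-3\Phi_{pp}/(2\Phi_{ppp})$. Hence $A$, $A_1$ and $A_0$ are analytic too.

Substitute $|r_{ij}+\sigma|=\zeta_{ij}^2$. Then $\Psi=\bar\Psi$ is an identity between Laurent polynomials in the six variables $\zeta_{ij}$. Collect the terms that are odd in each of $\zeta_{12},\zeta_{13},\zeta_{23}$ and even in the other three variables. In $\bar\Psi$ the only such term is $A_1AY(w,p,q)$. After division by $AY(w,p,q)$ we get
\[
\frac{A'}A+r_{14}+r_{24}+r_{34}+\sum_{1\le i<j\le3}\frac{\sigma'+A_0+A_1r_{ij}+(A_1-r_{ij})(r_{i4}+r_{j4})}{2(r_{ij}+\sigma)}=A_1 .
\]
This is an identity of rational functions, so the residue at $r_{12}=-\sigma$ vanishes. This gives $A_1=-\sigma$ and $A_0=-\sigma'-\sigma^2$. Each fraction then equals $-\frac12(\sigma+r_{i4}+r_{j4})$, and the identity reduces to $A'/A=\sigma/2$.

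Choose $h$ with $h''/h'=\sigma$. Then $C=A/\sqrt{h'}$ is constant, and \eqref{W3} becomes
\[
W_{123}=h'\kappa_1\kappa_2\kappa_3\,AY=C\sqrt{|W_{12}W_{13}W_{23}|}.
\]
The $W_{ij}$ are nonzero with a common sign because $-\sigma\notin I$.
\end{proof}

\subsection{Realization of the three closures}

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
Fix $(x,t,v)$ with $t>0$, and a triple $(\omega,k,r)$ with $\omega<0$, $k>0$ and $r>0$. We approximate it by profiles of processes that obey the given closure.

For positive $g\in C(\Theta)$, let $\varrho_g(\theta,c)=g(\theta)\chi(c-\psi(\theta))$. Here $\chi\ge0$ is continuous, equals $1$ on $(-\infty,0]$, vanishes near $+\infty$, and is chosen so that $\int_{D(\psi)}\varrho_g\,dz=-\omega$. For $\delta>0$ put
\[
\zeta(z)=\big(1-|c-\psi(\theta)|/\delta\big)^+ .
\]
We write $k'=k(\theta')$, $\zeta'=\zeta(z')$ and $r=r(\theta,\theta')$. The kernels below carry the factor $\zeta\zeta'$, so their operator norms are $O(\delta)$. For the soups, Proposition \ref{pro2} then applies for small $\delta$, and \eqref{series} gives $R_\var=P+O(\delta)$ and $B_\var=a+O(\delta)$, uniformly on the graph of $\psi$.

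\medskip\noindent{\em Pairs.} Superpose a Poisson process of intensity $\varrho_k$ and an independent Poisson process of pairs with intensity $\frac12rkk'\zeta\zeta'$ on $E^2$. Then $\Lambda$ is a quadratic polynomial. By Lemma \ref{lem:reg} the process is regular and $\kappa_{123}\equiv0$. At our point, $\kappa_1=k+O(\delta)$ and $\kappa_{12}=rkk'$.

\medskip\noindent{\em Paths.} Take the soup with $\gamma=0$, $a=\sqrt{2\varrho_k}$ and $P=\frac12r\sqrt{kk'}\,\zeta\zeta'$. It obeys $\Phi=\frac12e_2$. At our point, $\kappa_1=k+O(\delta)$ and $\kappa_{12}=rkk'+O(\delta)$.

\medskip\noindent{\em Loops.} Put $\gamma=4/C^2$, and restrict to the open set of triples with $r<1/\gamma$. Take the soup with $a=0$ and $P=\sqrt{rkk'/\gamma}\,\zeta\zeta'$. Add an independent Poisson process of intensity $\varrho_g$, where $g(\theta)=k(\theta)\big(1-\sqrt{\gamma r(\theta,\theta)}\big)$. This adds a linear term to $\Lambda$, so it changes no cumulant of order two or more. By Lemma \ref{lem:reg} the process is regular and obeys $\Phi=C\sqrt{e_3}$. Again $\kappa_1=k+O(\delta)$ and $\kappa_{12}=rkk'+O(\delta)$.

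\medskip
In each case the clusters that involve $\zeta$ have total intensity $O(\delta)$, so $\log\tau=\omega+O(\delta)$. Hence the profiles converge uniformly to $(\omega,k,r)$ as $\delta\to0$.
\end{proof}

\appendix
\section{Uniqueness for the Kinetic Equation}

We prove uniqueness for the time evolution and for an auxiliary flow at once. For $s\in[s_0,s_1]$, let $\Sigma(x,s,\theta)$ be either
\[
S(x,s,\theta)\qquad\text{or}\qquad S(x,t_0,\theta)+s\,g(\theta),
\]
with $g$ bounded and Lipschitz. In the first case we require $s_0>0$ in Setting \ref{set2}. Put $\psi=v-\Sigma$. The equations \eqref{kin}--\eqref{lin} and admissibility make sense for this $\psi$, with $s$ in the role of $t$.

\begin{lemma}\label{lem:uni}
Two admissible solutions that agree at $s=s_0$ agree on $[s_0,s_1]$.
\end{lemma}

\begin{proof}
\step1 In Setting \ref{set2} call a label {\em active} if $\psi(\theta)\le0$. In Setting \ref{set1} call every label active. Write $\rho=\Sigma_x$. This is an injective function of $\theta$ with a Lipschitz inverse. For active labels we have
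\begin{gather*}
|\rho|^2+|\Sigma_s|\le C(1+|v|),\\
|\Sigma_s(\theta_1)-\Sigma_s(\theta_2)|\le C(1+|v|)^{1/2}|\rho_1-\rho_2| .
\end{gather*}
In Setting \ref{set1} this holds because $H$ and $g$ are Lipschitz on the compact set $\Theta$. In Setting \ref{set2}, the quadratic growth of $L$ shows that active labels satisfy $|\theta-x|^2\le C(1+|v|)$. The bounds follow because $\Sigma_s$ is $H(\rho)$ or $g(\theta)$, and $D^2H$ and $D^2L$ are bounded.

For distinct active labels $\theta_1,\theta_2$, define
\[
\xi=-\frac{\Sigma_s(\theta_1)-\Sigma_s(\theta_2)}{|\rho_1-\rho_2|^2}(\rho_1-\rho_2),\qquad\eta=\Sigma_s(\theta_1)+\xi\cdot\rho_1 .
\]
This field is continuous in $(x,s)$. Solutions of $(\dot x,\dot v)=(\xi,\eta)$ fix $\{1,2\}$, so both labels stay active along them. Also $|\xi|+|\eta|\le C_1(1+|v|)$, with $C_1$ independent of the labels. Hence through every point there is such a curve going back to $s_0$. For a single label we use $\xi=0$ and $\eta=\Sigma_s(\theta_1)$.

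\step2 Fix $M>0$, and let
\[
\Omega_s=\big\{(x,v):\ 1+|x|+|v|\le Me^{-C_1s}\big\}.
\]
A curve from Step 1 that is in $\Omega_s$ at time $s$ is in $\Omega_{s'}$ at each earlier time $s'$. Over these sets the active labels lie in a fixed compact set. So the two solutions are bounded there, and so is $\dot\psi_*$ for active $\theta_*$. Only active $\theta_*$ contribute to the integrals in \eqref{kin}--\eqref{lin}.

Let $(f,b)$ and $(\tilde f,\tilde b)$ be the two solutions. Let $\epsilon(s)$ be the supremum of $|f_{12}-\tilde f_{12}|+|b_1-\tilde b_1|$ over $\Omega_s$ and over $\theta_1\ne\theta_2$. Integrating the equations along our curves gives $\epsilon(s)\le C_M\int_{s_0}^s\epsilon(s')\,ds'$. By Gronwall's inequality $\epsilon=0$. Since $M$ is arbitrary, the solutions agree for $\theta_1\ne\theta_2$, and on the diagonal by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
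In Setting \ref{set2}, \eqref{march} and the symmetry of $R_\var$ show that $R_\var$ and $B_\var$ vanish at positive heights. Thus $(f,b)$ is admissible, and $Z$ has no point of positive height. Part (i) now follows from Theorem \ref{th2} and Lemma \ref{lem:uni}.

For (ii), take finitely many pairs $(x_j,v_j)$, and put
\[
\psi^0(\theta)=-S(0,t_0,\theta),\qquad\psi^1(\theta)=\min_j\big(v_j-S(x_j,t_0,\theta)\big).
\]
The event that $u(x_j,t_0)\le v_j$ for all $j$ is the event that $Z\cap D(\psi^1)=\emptyset$.

In Setting \ref{set1} let $g=\psi^0-\psi^1$. In Setting \ref{set2}, both $\psi^0$ and $\psi^1$ are positive outside some ball. There let $g=\chi(\psi^0-\psi^1)$, where $\chi$ is a Lipschitz cutoff with values in $[0,1]$ and compact support, equal to $1$ on that ball. In either case $g$ is bounded and Lipschitz, and almost surely
\[
Z\cap D(\psi^1)=Z\cap D(\psi^0-g).
\]

Take $\Sigma=S(x,t_0,\theta)+sg(\theta)$ for $s\in[0,1]$, and define $(f^s,b^s)$ as in Definition \ref{def:fred} with $\psi=v-\Sigma$. Step 2 of the proof of Theorem \ref{th2} applies unchanged, so this pair is an admissible solution. At $s=0$ it is $(f,b)$ at time $t_0$. By Lemma \ref{lem:uni}, the pair at $s=1$ is the same for the two processes.

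Finally, $\Lambda(\1_{D(\psi^0-g+v)})\to0$ as $v\to\infty$, and its derivative in $v$ is computed from \eqref{first}. With $s=1$ and $x=0$, this gives
\[
\log\bP\big(u(x_j,t_0)\le v_j\text{ for all }j\big)=-\int_0^\infty\!\!\int_\Theta\Big(\gamma f^s(v;\theta,\theta)+\frac12b^s(v;\theta)^2\Big)\,d\theta\,dv .
\]
So the two functions $u(\cdot,t_0)$ have the same finite-dimensional distributions.
\end{proof}

\end{document}
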